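# Global solutions and optimal convergence rates for the primitive equations with data of size $\varepsilon^{-1/4}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rotating stratified Boussinesq (primitive) system on $\mathbb R^3$, with Rossby number $\varepsilon$ and arbitrary viscosity, diffusivity and Froude number $F$. If the quasi-geostrophic part of the data is bounded in $H^1$, the solution is global for oscillating parts as large as $c\varepsilon^{-1/4}$ in $\dot H^1$. This includes the non-dispersive case $F=1$. We also obtain optimal rates for the quasi-geostrophic limit. For $F\ne1$ the quasi-geostrophic part may blow up too: every datum with $\|U_0\|_{H^1}\le c\varepsilon^{-1/4}|\log\varepsilon|^{-1/8}$ gives a global solution.

## 1. Introduction

Fix $F,\nu,\nu'>0$. We consider $U=(v,\theta):\mathbb R_+\times\mathbb R^3\to\mathbb R^4$ solving
$$\partial_tU+U\cdot\nabla U-LU+\varepsilon^{-1}\mathcal AU=\varepsilon^{-1}(-\nabla\Phi,0),\qquad \operatorname{div}v=0,\qquad U(0)=U_0. \tag{PE}$$
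Here $U\cdot\nabla=v\cdot\nabla$, $LU=(\nu\Delta v,\nu'\Delta\theta)$ and $\mathcal AU=(-v^2,v^1,\theta/F,-v^3/F)$. Data are always real and divergence-free, and $T^*$ is the lifespan of the unique strong solution (see Section 2).

Put $\Delta_F=\partial_1^2+\partial_2^2+F^2\partial_3^2$ and
$$\Omega(U)=\partial_1v^2-\partial_2v^1-F\partial_3\theta,\qquad \mathcal QU=(-\partial_2,\partial_1,0,-F\partial_3)\Delta_F^{-1}\Omega(U).$$
The quasi-geostrophic part of $U$ is $Q=\mathcal QU$, and the oscillating part is $W=U-Q$. The limit system is
$$\partial_t\tilde Q+\mathcal Q(\tilde Q\cdot\nabla\tilde Q)-\Gamma\tilde Q=0,\quad \tilde Q=\mathcal Q\tilde Q,\qquad \Gamma=\Delta\Delta_F^{-1}(\nu\partial_1^2+\nu\partial_2^2+\nu'F^2\partial_3^2). \tag{QG}$$
We write $\|\cdot\|_q$ for the $L^q(\mathbb R^3)$ norm and $\|f\|_{\dot E^\sigma}=\|f\|_{L^\infty\dot H^\sigma}+\|f\|_{L^2\dot H^{\sigma+1}}$. Constants may depend on $F,\nu,\nu'$, but never on $\varepsilon$ or on the time interval.

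### Previous results

Our starting point is Charve's theorem [C2], for $F\neq1$. It assumes that $Q_0=\chi(\varepsilon^\beta|D|)\tilde Q_0$, where $\chi$ is a cut-off, $\beta$ is small, and $\tilde Q_0\in H^1$ has a vortex patch as potential vorticity. It also assumes $\|U_0\|_{\dot H^1}\le C_0$ and $\|U_0\|_{H^6}\le C_0\varepsilon^{-5\beta}$. It concludes that $T^*\ge\gamma\ln\ln|\ln\varepsilon|$ and that, up to this time,
$$\|\nabla^kW\|_{L^4L^\infty}\le\varepsilon^{0.0015}\quad(k\le3),\qquad \int\|\nabla U\|_\infty\,dt\le2\gamma|\ln\varepsilon|.$$
Moreover $Q\to\tilde Q$ in $L^\infty_{\rm loc}L^2$.

The strongest later results on $\mathbb R^3$ that I know of are the following.

- **$F\ne1$, $\nu=\nu'$.** Iwabuchi, Mahalov and Takada [IMT] prove global existence if $Q_0$ is small in $\dot H^{1/2}$ and $\|W_0\|_{\dot H^s}\le c\varepsilon^{-(2s-1)/4}$, where $1/2<s\le5/8$. Charve [C5] reaches $s<3/4$, with $Q_0$ converging in $H^s$ to a field of any size. He obtains $\|U-\tilde Q\|_{L^2L^\infty}\lesssim\varepsilon^r$ with exponents $r<1/8$. The paper [C6] removes the $L^2$ assumption on $Q_0$, and gives global existence when $Q_0$ is small in $\dot H^{1/2}$.
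- **$F\ne1$, $\nu\ne\nu'$.** Charve [C4] (see also [C6]) proves global existence and convergence for $W_0$ of size $\varepsilon^{-\kappa\delta}$ in $\dot H^{1/2+\delta}\cap\dot B^{1/2}_{q,q}$. Here $\delta\le1/2$, $q=2/(1+\delta)$ and $\kappa<1/4000$.
- **$F=1$.** Chemin [Ch] and Charve [C3] treat well-prepared data, for which $W_0$ is small in $\dot H^{-1}$.

### New results

For $1/2\le s\le1$ define
$$[f]_{s,\varepsilon}^2=\int\min\big(|\xi|,\ \varepsilon^{s-1/2}|\xi|^{2s}\big)\,|\hat f(\xi)|^2\,d\xi .$$
For $1/2\le\sigma\le s\le1$ we have
$$[f]_{s,\varepsilon}\le[f]_{\sigma,\varepsilon}\le\varepsilon^{(2\sigma-1)/4}\|f\|_{\dot H^\sigma}. \tag{1}$$

**Theorem A.** *Let $F,\nu,\nu',\rho>0$ be arbitrary. There are $c_\rho,C_\rho>0$ such that the following holds for all $\varepsilon>0$ and all $U_0\in\dot H^{1/2}+\dot H^1$ with $Q_0\in H^1$ and $\|Q_0\|_2\|\nabla Q_0\|_2\le\rho$.*

*(a) If $[U_0]_{1,\varepsilon}\le c_\rho$, then $T^*=\infty$.*

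*(b) Suppose $A:=\|\nabla U_0\|_2\le c_\rho\varepsilon^{-1/4}$, and let $\tilde Q$ solve (QG) with datum $Q_0$. Then, on $\mathbb R_+$,*
$$\|U\|_{\dot E^1}\le C_\rho A,\qquad \|Q-\tilde Q\|_{\dot E^0}\le C_\rho\varepsilon^{1/2}A,\qquad \|Q-\tilde Q\|_{L^2L^\infty}\le C_\rho\varepsilon^{1/4}A.$$
*If $F\ne1$, then also $\|U-\tilde Q\|_{L^2L^\infty}\le C_\rho\varepsilon^{1/4}A$.*

The next theorem has no separate hypothesis on $Q_0$.

**Theorem B.** *Let $F\ne1$, $\nu,\nu'>0$, $\varepsilon>0$ and $a=[U_0]_{1,\varepsilon}$.*

*(a) If $a\le c$, then $T^*\ge\varepsilon\exp(ca^{-8})$.*

*(b) For each $s\in[1/2,5/6)$ there is $c_s>0$ such that*
$$a^8\log\big(2+[U_0]_{s,\varepsilon}\big)\le c_s\quad\Longrightarrow\quad T^*=\infty .$$

By (1), the solution is therefore global in each of these cases:

- $\|U_0\|_{\dot H^s}\le c_s'\varepsilon^{-(2s-1)/4}$ for some $s\in[1/2,5/6)$;
- $\|U_0\|_{H^1}\le c\varepsilon^{-1/4}|\log\varepsilon|^{-1/8}$ and $\varepsilon\le1/2$;
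- $U_0$ is any fixed element of $\dot H^{1/2}$ and $\varepsilon$ is small (then $a\to0$ by dominated convergence).

Up to the values of the small constants, Theorem B contains the global existence statements quoted from [IMT, C4, C5, C6]. Theorem A raises the admissible exponent for the size of $W_0$ to $1/4$. It was below $1/8$ for $\nu=\nu'$ and below $1/8000$ for $\nu\ne\nu'$. For $F=1$, Theorem A removes the assumption of well-prepared data.

**Proposition C (optimality).** *There are families of data with $Q_0=0$, hence $\tilde Q=0$, with the following properties for small $\varepsilon$.*

*(a) The data are bounded in every $H^k$, and $\|U\|_{L^2L^\infty}\ge c\varepsilon^{1/4}$. If $F=1$, there is a fixed datum with $\|U\|_{L^2L^\infty}\ge c$.*

*(b) If $\nu\ne\nu'$, the data are bounded in $H^1$ and $\|Q\|_{L^\infty L^2}\ge c\varepsilon^{1/2}$.*

The size conditions in Theorem A are scale invariant. Replacing $c_\rho$ by a quantity that is unbounded as $\varepsilon\to0$ would thus give global regularity at $\varepsilon=1$ for arbitrarily large $W_0$. I do not claim that the logarithm or the bound $5/6$ in Theorem B is optimal.

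In the setting of [C2], every conclusion improves, and neither the vortex patch structure nor the smallness of $\beta$ is needed.

**Corollary D.** *Let $\tilde Q_0=\mathcal Q\tilde Q_0\in H^1$, $\beta>0$, $Q_0=\chi(\varepsilon^\beta|D|)\tilde Q_0$ and $\|U_0\|_{\dot H^1}\le C_0$. Let $\tilde Q$ solve (QG) with datum $\tilde Q_0$. For small $\varepsilon$ we have $T^*=\infty$ and*
$$\|Q-\tilde Q\|_{\dot E^0(\mathbb R_+)}\le C(\varepsilon^\beta+\varepsilon^{1/2}).$$
*If $F\ne1$, then for all $t>0$ and $0\le k\le3$,*
$$\int_0^t\|\nabla U\|_\infty\le Ct^{1/4},\qquad \|\nabla^kW\|_{L^4(\mathbb R_+;L^\infty)}\le C\varepsilon^{1/4}\big(1+\|U_0\|_{\dot H^5}\big).$$

**Method and credit.** The cancellation $\mathcal T(Q)=0$ in the enstrophy balance comes from [C2, C3]. We control the effect of $W$ on $Q$ without dispersion, by a normal form based on Ertel's potential vorticity. Removing non-resonant terms by integrating by parts in time is classical [S]. The decoupling of the slow dynamics, and the absence of three-wave resonances for $F=1$, are known from the periodic theory [EM, BMN].

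For $F\ne1$ we use a directional Strichartz estimate, in the spirit of the anisotropic estimates of [CDGG]. Diffusion is treated as a source term in it, so $\nu\ne\nu'$ costs nothing. The linear gain $\varepsilon^{1/4}$ in $L^4L^\infty$ is already in Charve's work (see [C5]). Lemma 9 uses Calderón's splitting [Ca].

## 2. Preliminaries

**Linear structure.** Let $\mathbb P$ be the Leray projector acting on $v$, and let $\mathcal L=\mathbb P\mathcal A\mathbb P$. Then (PE) reads
$$\partial_tU+\varepsilon^{-1}\mathcal LU=H,\qquad H:=LU-\mathbb P(U\cdot\nabla U).$$
The symbol $\mathcal L(\xi)$ is real, even and skew-symmetric. It annihilates $(\xi,0)$ and $(-\xi_2,\xi_1,0,-F\xi_3)$, and $\mathcal Q$ is the orthogonal projector onto the latter vector. Computing the trace of $\mathcal L(\xi)^2$ shows that the other eigenvalues are $\pm ip(\xi)$, where
$$p(\xi)^2=F^{-2}+(1-F^{-2})\,\xi_3^2/|\xi|^2,\qquad p\ge\min(1,F^{-1}).$$

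Let $P_\pm$ be the corresponding orthogonal projectors, and put $\mathcal L^{-1}=(ip(D))^{-1}(P_+-P_-)$. These operators and $\mathcal Q$ have *order zero*: their symbols are homogeneous of degree $0$ and smooth away from the origin. They are bounded on $\dot H^\sigma$ and on $L^q$ for $1<q<\infty$. We have
$$W=\mathcal L^{-1}\mathcal LU=2\operatorname{Re}P_+U,\qquad \mathcal QLQ=\Gamma Q.$$

**Scaling.** If $U$ solves (PE), then $\sqrt\varepsilon\,U(\varepsilon t,\sqrt\varepsilon x)$ solves it with $\varepsilon=1$. This map preserves (QG), the $L^2L^\infty$ norm and $\|Q_0\|_2\|\nabla Q_0\|_2$. It multiplies the $\dot H^\sigma$ and $\dot E^\sigma$ norms by $\varepsilon^{(2\sigma-1)/4}$, and it turns $[\cdot]_{s,\varepsilon}$ into $[\cdot]_s:=[\cdot]_{s,1}$. **We therefore take $\varepsilon=1$, except in Lemmas 3 and 4 and in Section 7.**

**Standard facts.** Let $\nu_0=\min(\nu,\nu')$. For $\Lambda=\Gamma$ or $\Lambda=L-\varepsilon^{-1}\mathcal L$, the symbol of $e^{t\Lambda}$ has norm at most $e^{-\nu_0t|\xi|^2}$. Hence $\partial_tf-\Lambda f=g_1+g_2$ implies
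$$\|f\|_{\dot E^\sigma}\lesssim\|f(0)\|_{\dot H^\sigma}+\|g_1\|_{L^1\dot H^\sigma}+\|g_2\|_{L^2\dot H^{\sigma-1}}. \tag{2}$$
Interpolation and Agmon's inequality give
$$\|f\|_{L^4\dot H^{\sigma+1/2}}\lesssim\|f\|_{\dot E^\sigma},\qquad \|f\|_{L^2L^\infty}^2\lesssim\|f\|_{\dot E^0}\|f\|_{\dot E^1}. \tag{3}$$

We have $\|U\cdot\nabla V\|_{\dot H^{-1/2}}\lesssim\|\nabla U\|_2\|\nabla V\|_2$ and $\|e^{t(L-\mathcal L)}U_0\|_{L^4(0,1;\dot H^1)}\lesssim[U_0]_1$. So the Fujita–Kato fixed point argument [BCD, Ch. 5] gives, for $U_0\in\dot H^{1/2}+\dot H^1$, a unique maximal mild solution in $L^4_{\rm loc}([0,T^*);\dot H^1)$. It satisfies
$$[U_0]_1\le c\quad\Longrightarrow\quad T^*>1\ \text{ and }\ \|U\|_{L^4(0,1;\dot H^1)}\lesssim[U_0]_1. \tag{4}$$
As for the Navier–Stokes equations, $U(t_0)\in\dot H^1$ implies $U\in C\dot H^1\cap L^2\dot H^2$ on compact subintervals of $[t_0,T^*)$. Higher Sobolev regularity propagates, and $T^*<\infty$ forces $\|\nabla U(t)\|_2\to\infty$.

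For $\tilde Q_0\in H^1$, (QG) has a unique global solution [C1, Theorem 2], and
$$\|\tilde Q\|_{\dot E^0}\lesssim\|\tilde Q_0\|_2,\qquad\|\tilde Q\|_{\dot E^1}\lesssim\|\nabla\tilde Q_0\|_2. \tag{5}$$

**Products.** Suppose that $N:=\|U\|_{\dot E^1}\le1$ on a compact time interval starting at $0$. Let $S=\mathbf 1_{|D|\le1}$. Let $u,u'$ denote components of order-zero operators applied to $U$, and let $h$ denote such a component for $H$. Then
$$\|u\,\partial u'\|_{\dot E^{-1/2}}\lesssim N^2,\qquad \|H\|_{L^2L^2+L^2\dot H^{1/2}}\lesssim N, \tag{6}$$
$$\|S(h\,\partial u)\|_{L^1L^2}+\|S(hu)\|_{L^2L^2}\lesssim N^2. \tag{7}$$

Indeed, $u\in L^\infty L^6$, $\nabla u\in L^\infty L^2\cap L^2L^6$ and $\nabla^2u\in L^2L^2$, with norms $\lesssim N$. Thus $u\,\partial u'\in L^\infty L^{3/2}$ and $\nabla(u\,\partial u')\in L^2L^{3/2}$. Since $L^{3/2}\subset\dot H^{-1/2}$, this gives (6). Next, $h\in L^2(L^2+L^3)$, so $h\,\partial u\in L^1(L^{3/2}+L^2)$ and $hu\in L^2(L^{3/2}+L^2)$. Since $S$ maps $L^{3/2}$ to $L^2$, this gives (7).

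## 3. The quasi-geostrophic part

In this section $F>0$ is arbitrary. Write $V^{\rm v}$ for the first three components of $V$. Define a bilinear map and an order-zero operator by
$$J(U,U')=\Omega(U')\,(\mathcal L^{-1}U)^{\rm v}+F\theta\operatorname{curl}v',\qquad \mathcal B=(-\partial_2,\partial_1,0,-F\partial_3)\Delta_F^{-1}\operatorname{div}.$$

**Lemma 1.** *For divergence-free $U\in\dot H^1$ we have $\Omega(Q\cdot\nabla Q)=Q\cdot\nabla\Omega(Q)$ and*
$$\mathcal Q(U\cdot\nabla U-Q\cdot\nabla Q)=\mathcal B\big[J(\mathcal LU,U)+J(U,\mathcal LU)\big].$$

*Proof.* By density we may take $U$ smooth. Let $\omega=\operatorname{curl}v$ and $\Omega=\Omega(U)=\Omega(Q)$. Direct differentiation gives
$$\Omega(U\cdot\nabla U)=U\cdot\nabla\Omega-\omega\cdot\nabla v^3-F\partial_3v\cdot\nabla\theta .$$
The fourth component of $\mathcal LU$ is $-v^3/F$. Also $\operatorname{curl}(\mathcal LU)^{\rm v}=-\partial_3v+F^{-1}\nabla\theta\times e_3$ and $\Omega(\mathcal LU)=0$. Hence
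$$J(\mathcal LU,U)+J(U,\mathcal LU)=\Omega W^{\rm v}-v^3\omega-F\theta\,\partial_3v+\theta\,\nabla\theta\times e_3 .$$
The last term is divergence-free, so the divergence of this expression is $\Omega(U\cdot\nabla U)-Q\cdot\nabla\Omega$. Taking $U=Q$ gives the first claim, because $\mathcal LQ=0$. The second follows. ∎

**The enstrophy balance.** With $(\gamma_1,\gamma_2,\gamma_3)=(1,1,F^2)$, set
$$\mathcal T(V_1,V_2,V_3)=\sum_k\gamma_k\int(\partial_kV_1\cdot\nabla V_2)\cdot\partial_kV_3\,dx,\qquad\mathcal T(V)=\mathcal T(V,V,V).$$
Testing (PE) against $-\Delta_FU$ gives
$$\frac12\frac d{dt}\sum_k\gamma_k\|\partial_kU\|_2^2+c\|\nabla^2U\|_2^2\le-\mathcal T(U). \tag{8}$$
By Lemma 1,
$$\mathcal T(Q)=\langle Q\cdot\nabla Q,-\Delta_FQ\rangle=\langle\Omega(Q\cdot\nabla Q),\Omega(Q)\rangle=0.$$
Expand $\mathcal T(Q+W)$, and in each term integrate by parts to remove the derivative from one chosen factor. Choosing a factor $W$, respectively a factor $Q$, we get
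$$|\mathcal T(U)|\lesssim\big(\|W\otimes\nabla W\|_2+\|W\otimes\nabla Q\|_2\big)\|\nabla^2U\|_2, \tag{9}$$
$$|\mathcal T(U)-\mathcal T(W)|\lesssim\|Q\|_\infty\|\nabla U\|_2\|\nabla^2U\|_2. \tag{10}$$

**Lemma 2.** *Suppose $N=\|U\|_{\dot E^1(0,T)}\le1$ and $Q_0\in L^2$. Let $\tilde Q$ solve (QG) with $\tilde Q_0\in H^1$ and $\|\tilde Q_0\|_2\|\nabla\tilde Q_0\|_2\le\rho$. Then*
$$\|Q-\tilde Q\|_{\dot E^0(0,T)}\le C_\rho\big(\|Q_0-\tilde Q_0\|_2+N\big).$$

*Proof.* The field $Q$ solves
$$\partial_tQ-\Gamma Q+\mathcal Q(Q\cdot\nabla Q)=G:=\mathcal QLW-\mathcal Q(U\cdot\nabla U-Q\cdot\nabla Q).$$
Let $Z$ solve $\partial_tZ-\Gamma Z=G$ with $Z(0)=0$. We claim that
$$\|Z\|_{\dot E^0}+\|Z\|_{\dot E^1}\lesssim N. \tag{11}$$

*High frequencies.* By (6), $\|(1-S)G\|_{L^2L^2}\lesssim N$. Hence (2) gives $\|(1-S)Z\|_{\dot E^0}\le\|(1-S)Z\|_{\dot E^1}\lesssim N$.

*Low frequencies.* Insert $\mathcal LU=H-\partial_tU$ into $W=\mathcal L^{-1}\mathcal LU$ and into Lemma 1. This gives $G=\partial_t\Psi+G'$ in the sense of distributions, where
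$$\Psi=\mathcal BJ(U,U)-\mathcal QL\mathcal L^{-1}U,\qquad G'=\mathcal QL\mathcal L^{-1}H-\mathcal B\big[J(H,U)+J(U,H)\big].$$
The product rule used here is justified by mollifying in time.

By (6), $\|S\Psi\|_{\dot E^0}\lesssim N$ and $\|S\mathcal QL\mathcal L^{-1}H\|_{L^2\dot H^{-1}}\lesssim N$. The components of $J(H,U)$ and $J(U,H)$ are sums of terms $h\,\partial u$ and $\partial(hu)$. So (7) shows that $SG'$ has norm $\lesssim N$ in $L^1L^2+L^2\dot H^{-1}$. Now
$$(\partial_t-\Gamma)(SZ-S\Psi)=SG'+\Gamma S\Psi,\qquad \|\Gamma S\Psi\|_{L^2\dot H^{-1}}\lesssim N.$$
By (2), $\|SZ\|_{\dot E^1}\le\|SZ\|_{\dot E^0}\lesssim N$. This proves (11).

*Stability.* The field $R=Q-\tilde Q-Z$ satisfies $R=\mathcal QR$. It belongs to $\dot E^0(0,T)$, because $Q_0\in L^2$ and $\partial_tQ=\mathcal QH\in L^2(0,T;L^2)$. It solves
$$\partial_tR-\Gamma R=-\mathcal Q\big(Q\cdot\nabla R+(R+Z)\cdot\nabla(\tilde Q+Z)+\tilde Q\cdot\nabla Z\big).$$
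Test against $R$. The first term on the right vanishes. Integrating the others by parts gives
$$\frac d{dt}\|R\|_2^2+\nu_0\|\nabla R\|_2^2\lesssim\big(\|\tilde Q\|_\infty^2+\|Z\|_\infty^2\big)\big(\|R\|_2^2+\|Z\|_2^2\big).$$
By (3), (5) and (11), the first factor on the right has time integral $\lesssim\rho+1$. Gronwall's lemma concludes the proof. ∎

## 4. The oscillating part

We use a homogeneous Littlewood–Paley decomposition $f=\sum_{\lambda\in2^{\mathbb Z}}f_\lambda$. Here $f_\lambda=\Delta_\lambda f$ has spectrum in $\lambda/2\le|\xi|\le2\lambda$.

### The case $F\ne1$

*The Hessian of $p$ is never the zero matrix.* Suppose $\nabla^2p(\xi)=0$. Differentiating $\xi\cdot\nabla p=0$ gives $\nabla p(\xi)=0$. So $\xi_3^2/|\xi|^2$ has vanishing gradient and Hessian at $\xi$. Its gradient vanishes only if $\xi_3=0$ or $\xi_1=\xi_2=0$. In the first case its second derivative in $\xi_3$ is $2/|\xi|^2$. In the second case its second derivative in $\xi_1$ is $-2/|\xi|^2$. This is a contradiction.

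By compactness, finitely many open balls $B_j$ cover $\{1/2\le|\xi|\le2\}$ and have the following property. The doubled ball $2B_j$ stays away from $0$, and $|(\mathbf n_j\cdot\nabla)^2p|\ge c$ on $2B_j$ for some unit vector $\mathbf n_j$. Choose $\psi_j\in C_c^\infty(B_j)$ with $\sum\psi_j=1$ on the annulus, and set
$$\Pi_{\lambda,j}=\psi_j(D/\lambda)P_+\Delta_\lambda,\qquad w_{\lambda,j}=\Pi_{\lambda,j}U,\qquad\text{so that}\quad W_\lambda=2\operatorname{Re}\sum_jw_{\lambda,j}.$$

Write $x=y\mathbf n_j+z$ with $z\perp\mathbf n_j$, and let $Y_j=L^\infty_yL^2_z$. If $\hat f$ is supported in $|\xi|\lesssim\lambda$, Bernstein's inequalities give
$$\|f\|_\infty+\|\nabla f\|_{Y_j}\lesssim\lambda\|f\|_{Y_j},\qquad \|f\|_{Y_j}\lesssim\lambda^{1/2}\|f\|_2,\qquad \|fg\|_2\lesssim\lambda\|f\|_2\|g\|_{Y_j}. \tag{12}$$
The last bound holds for every $g$, because $\|f\|_{L^2_yL^\infty_z}\lesssim\lambda\|f\|_2$.

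**Lemma 3** (any $\varepsilon$). *Let $I$ be an interval, and let $w\in C(I;L^2)$ have spectrum in $\lambda B_j$. Then*
$$\|w\|_{L^4(I;Y_j)}\lesssim\varepsilon^{1/4}\lambda^{1/2}\Big(\inf_{t\in I}\|w(t)\|_2+\|\partial_tw+i\varepsilon^{-1}p(D)w\|_{L^1(I;L^2)}\Big).$$

*Proof.* Rescaling $x$ and $t$ separately, we may take $\lambda=\varepsilon=1$. By Duhamel's formula and Minkowski's inequality, it suffices to treat $w=e^{-itp(D)}g$.

Take $\zeta\in C_c^\infty(2B_j)$ equal to $1$ on $B_j$, and take the Fourier transform in $z$, with dual variable $\xi'$. For fixed $\xi'$, let $T(t)$ be the multiplier in $y$ with symbol $(\zeta e^{-itp})(\eta\mathbf n_j+\xi')$. A line meets $2B_j$ in an interval. So van der Corput's lemma bounds the kernel of $T(t)T(t')^*$ by $C|t-t'|^{-1/2}$, uniformly in $\xi'$.

The $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality show that $T:L^2_y\to L^4_tL^\infty_y$ is bounded, uniformly in $\xi'$. We conclude by Plancherel's theorem and the inequality $\|\cdot\|_{L^4_tL^\infty_yL^2_{\xi'}}\le\|\cdot\|_{L^2_{\xi'}L^4_tL^\infty_y}$. ∎

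**Lemma 4** (any $\varepsilon$). *Let $U_0\in\dot H^1$. On $[0,T]$ with $T<T^*$, put*
$$d_\lambda=\lambda\|\Delta_\lambda U_0\|_2+\lambda\|\Delta_\lambda(U\cdot\nabla U)\|_{L^1L^2}.$$
*Then*
$$\lambda\|U_\lambda\|_{L^\infty L^2}+\lambda^3\|U_\lambda\|_{L^1L^2}\lesssim d_\lambda,\qquad \|W_\lambda\|_{L^qL^\infty}\lesssim\varepsilon^{1/4}\lambda^{1-2/q}d_\lambda\quad(1\le q\le4), \tag{13}$$
$$\|W\|_{L^2L^\infty}\lesssim\varepsilon^{1/4}\|d\|_{\ell^2},\qquad \|d\|_{\ell^2}\lesssim\|U\|_{\dot E^1}\big(1+\|U\|_{L^2L^\infty}\big). \tag{14}$$

*Proof.* The first bound follows from Duhamel's formula. It implies $\|H_\lambda\|_{L^1L^2}\lesssim d_\lambda/\lambda$.

Cut $[0,T]$ into intervals $I$ of length $\lambda^{-2}$, the first possibly shorter. For $w=w_{\lambda,j}$, Hölder's inequality, (12) and Lemma 3 give
$$\|w\|_{L^q(I;L^\infty)}\lesssim\varepsilon^{1/4}\lambda^{2-2/q}\Big(\inf_I\|U_\lambda\|_2+\|H_\lambda\|_{L^1(I;L^2)}\Big).$$
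The infima sum to at most $\|\Delta_\lambda U_0\|_2+\lambda^2\|U_\lambda\|_{L^1L^2}\lesssim d_\lambda/\lambda$. Summing over $I$ proves (13). Next,
$$\|W\|_{L^2L^\infty}^2\le2\sum_{\mu\le\lambda}\|W_\mu\|_{L^4L^\infty}\|W_\lambda\|_{L^{4/3}L^\infty}\lesssim\varepsilon^{1/2}\sum_{\mu\le\lambda}(\mu/\lambda)^{1/2}d_\mu d_\lambda\lesssim\varepsilon^{1/2}\|d\|_{\ell^2}^2.$$
Finally, $\|d\|_{\ell^2}\lesssim\|\nabla U_0\|_2+\|U\cdot\nabla U\|_{L^1\dot H^1}$ by Minkowski's inequality, and $\|U\otimes U\|_{\dot H^2}\lesssim\|U\|_\infty\|U\|_{\dot H^2}$. ∎

### The case $F=1$

**Lemma 5.** *If $F=1$ and $N=\|U\|_{\dot E^1(0,T)}\le1$, then $\big|\int_0^t\mathcal T(W)\big|\lesssim N^3$ for all $t\le T$.*

*Proof.* Extend $\mathcal T$ to a complex trilinear form. By Hölder's and Sobolev's inequalities, it is bounded by the product of the three $\dot H^{3/2}$ norms. Hence
$$|\mathcal T(W)-\mathcal T(SW)|\lesssim\|U\|_{\dot H^2}\|U\|_{\dot H^{3/2}}^2,$$
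and the time integral of the right side is $\lesssim N^3$ by (3).

Here $p\equiv1$. So $SW=W^++W^-$, where $W^\pm=SP_\pm U$ solves $\partial_tW^\pm\pm iW^\pm=SP_\pm H$. For $\sigma\in\{\pm1\}^3$ let $\mathcal T_\sigma=\mathcal T(W^{\sigma_1},W^{\sigma_2},W^{\sigma_3})$. Then $|\mathcal T_\sigma|\lesssim N^3$ and
$$\Big|\frac d{dt}\mathcal T_\sigma+i(\sigma_1+\sigma_2+\sigma_3)\mathcal T_\sigma\Big|\lesssim\|SH\|_{\dot H^{3/2}}\|U\|_{\dot H^{3/2}}^2 .$$
The right side has time integral $\lesssim N^3$, by (3) and (6). The integer $\sigma_1+\sigma_2+\sigma_3$ is odd, hence nonzero. Integrating gives $|\int_0^t\mathcal T_\sigma|\lesssim N^3$, and we sum over $\sigma$. ∎

## 5. Proof of Theorem A

**Step 1: the bootstrap.** Suppose $U_0\in\dot H^1$, and let $A=\|\nabla U_0\|_2$. Suppose that some $\tilde Q_0=\mathcal Q\tilde Q_0\in H^1$ satisfies
$$\|\tilde Q_0\|_2\|\nabla\tilde Q_0\|_2\le\rho,\qquad\|\nabla\tilde Q_0\|_2\le1,\qquad\|Q_0-\tilde Q_0\|_2\le1. \tag{15}$$
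Let $T<T^*$ be such that $N=\|U\|_{\dot E^1(0,T)}\le1$. By Lemma 2, (3) and (5),
$$\|Q-\tilde Q\|_{L^2L^\infty}^2\le C_\rho\big(\|Q_0-\tilde Q_0\|_2+N\big)\big(\|\nabla\tilde Q_0\|_2+N\big). \tag{16}$$
Since $\|\tilde Q\|^2_{L^2L^\infty}\lesssim\rho$, it follows that $\|Q\|_{L^2L^\infty}\le C_\rho$.

If $F\ne1$, then (14) gives $\|W\|_{L^2L^\infty}\le CN(C_\rho+\|W\|_{L^2L^\infty})$. The left side is finite because $T<\infty$. So $\|W\|_{L^2L^\infty}\le C_\rho N$ whenever $N\le c$. Then (8) and (9) give
$$N^2\le C_\rho(A^2+N^3). \tag{17}$$

If $F=1$, then (8), (10) and Lemma 5 give
$$\|\nabla U(t)\|_2^2+\int_0^t\|\nabla^2U\|_2^2\lesssim A^2+N^3+\int_0^t\|Q\|_\infty^2\|\nabla U\|_2^2 .$$
Gronwall's lemma again yields (17).

The quantity $N$ is continuous in $T$ and equals $A$ at $T=0$. If $A\le c_\rho$, then (17) gives $N\le C_\rho A$ for all $T<T^*$. Hence $T^*=\infty$.

**Step 2: part (b).** Take $\tilde Q_0=Q_0$ in Step 1. Lemma 2, (16) and the bound on $W$ give all the estimates for $\varepsilon=1$. Rescaling gives the stated powers of $\varepsilon$.

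**Step 3: part (a).** Let $a=[U_0]_1$ be small. By (4), there is $t_0\in(0,1)$ with $\|\nabla U(t_0)\|_2\lesssim a$. Also by (4), the right side of
$$\partial_tQ-\Gamma Q=\mathcal QLW-\mathcal Q(U\cdot\nabla U)$$
has norm $\lesssim a$ in $L^2(0,1;H^{-1})$. Thus $\|Q(t_0)-e^{t_0\Gamma}Q_0\|_2\lesssim a$. Moreover $\|(1-S)Q_0\|_2\le a$ and $\|\nabla SQ_0\|_2\le a$. So (15) holds for the datum $U(t_0)$, with $\tilde Q_0=e^{t_0\Gamma}SQ_0$. Step 1 applies from time $t_0$. ∎

## 6. Proof of Theorem B

Now $F\ne1$, and $\|Q\|_{L^2L^\infty}$ is no longer controlled. We need a Strichartz estimate that tolerates transport by a large flow. Define
$$m(t)=\sup_{\lambda,j}\lambda^{1/2}\|w_{\lambda,j}(t)\|_{Y_j}.$$
By (12), $m\lesssim\|\nabla U\|_2$ and
$$\|W_\lambda\|_\infty\lesssim m\lambda^{1/2},\qquad \|W_\lambda\otimes g\|_2\lesssim m\lambda^{-1/2}\mu\|g\|_2\quad\text{if }\operatorname{supp}\hat g\subset\{|\xi|\le2\mu\}. \tag{18}$$

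**Lemma 6.** *We have $\|W\otimes g\|_2\lesssim m\|g\|_{\dot H^{1/2}}$.*

*Proof.* Let $g'\in L^2$, and consider the components of $I_{\mu\kappa}=\int Wg_\mu g'_\kappa$. Put $\mu_-=\min(\mu,\kappa)$ and $\mu_+=\max(\mu,\kappa)$.

If $\mu_+\le16\mu_-$, only the $W_\lambda$ with $\lambda\lesssim\mu_+$ contribute, and we use the first bound in (18). Otherwise only $\lambda\sim\mu_+$ contributes, and we apply the second bound to the factor of lower frequency. In both cases
$$|I_{\mu\kappa}|\lesssim m\,\mu_-\mu_+^{-1/2}\|g_\mu\|_2\|g'_\kappa\|_2\le m\,(\mu_-/\mu_+)^{1/2}\,\mu^{1/2}\|g_\mu\|_2\|g'_\kappa\|_2 .$$
Schur's test and duality finish the proof. ∎

**Lemma 7.** *Let $T\ge2$, $T'\le T$ and $\lambda\le1$. Suppose that $\|U\|_{L^\infty(0,T';\dot H^1)}\le N\le1$. Put $b=\sum_{\mu\le\lambda/16}U_\mu$ and $K=1+N\sqrt{\log T}$. If $w\in C([0,T'];L^2)$ has spectrum in $\lambda B_j$ and solves*
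$$\partial_tw+ip(D)w+b\cdot\nabla w=f,$$
*then, on $[0,T']$,*
$$\lambda^{1/2}\|w\|_{L^4Y_j}\lesssim\lambda\|w(0)\|_2+K^{1/3}\lambda^{3/2}\|w\|_{L^4L^2}+\|f\|_{L^2L^2}.$$

*Proof.* Write $b=b'+b''$, where $b''$ collects the blocks with $\mu\le\lambda T^{-2}$. Then $\|b''\|_\infty\lesssim\lambda^{1/2}/T$, so
$$\|b''\cdot\nabla w\|_{L^1L^2}\lesssim\lambda^{3/2}T^{-1/4}\|w\|_{L^4L^2}\le\lambda^{1/2}\|w\|_{L^4L^2}.$$
The field $b'$ has $O(\log T)$ blocks. By (12) and the Cauchy–Schwarz inequality, $\|b'\cdot\nabla w\|_2\lesssim K\lambda\|w\|_{Y_j}$.

Let $\tau=\delta\lambda^{-2}K^{-4/3}$, and apply Lemma 3 on an interval $I$ with $|I|\le\tau$. The term $b'\cdot\nabla w$ contributes at most
$$C\lambda^{3/2}K\tau^{3/4}\|w\|_{L^4(I;Y_j)}=C\delta^{3/4}\|w\|_{L^4(I;Y_j)}.$$
For a fixed small $\delta$ this is absorbed, leaving
$$\|w\|_{L^4(I;Y_j)}\lesssim\lambda^{1/2}\Big(\inf_I\|w\|_2+\tau^{1/2}\|f\|_{L^2(I;L^2)}+\|b''\cdot\nabla w\|_{L^1(I;L^2)}\Big).$$
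Cut $[0,T']$ into intervals of length $\tau$, the first possibly shorter. On the first interval the infimum is at most $\|w(0)\|_2$. On the others it is at most $\tau^{-1/4}\|w\|_{L^4(I;L^2)}$. Taking the $\ell^4$ norm over the intervals proves the lemma. ∎

**Proposition 8.** *There is $c_1>0$ such that, if $T\ge2$, $A=\|\nabla U_0\|_2$ and $A^8\log T\le c_1$, then $T^*>T$ and $\|U\|_{\dot E^1(0,T)}\lesssim A$.*

*Proof.* Work on $[0,T']$, with $T'\le T$ and $T'<T^*$. Let $N=\|U\|_{\dot E^1}$ and $X=\|m\|_{L^4}<\infty$. Assume that $N^8\log T\le c_2$, where $c_2$ is a small constant. By (8), (9), Lemma 6 and (3),
$$N^2\lesssim A^2+\int m\,\|U\|_{\dot H^{3/2}}\|U\|_{\dot H^2}\,dt\lesssim A^2+XN^2. \tag{19}$$

It remains to estimate $X$. Fix $\lambda\le1/2$ and $j$, and write $\Pi=\Pi_{\lambda,j}$ and $w=w_{\lambda,j}$. Let $b$ and $K$ be as in Lemma 7, and let $W'=\sum_{\lambda/8\le\kappa\le8\lambda}W_\kappa$. By the frequency supports, $w=\Pi W'$ and $\Pi(b\cdot\nabla W)=\Pi(b\cdot\nabla W')$. Therefore
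$$\partial_tw+ip(D)w+b\cdot\nabla w=f_{\lambda,j}-\Pi(Q\cdot\nabla Q),$$
where
$$f_{\lambda,j}=\Pi LU-\Pi(W\cdot\nabla Q)-\Pi\big((U-b)\cdot\nabla W\big)-[\Pi,b\cdot\nabla]W'.$$

*The source $f_{\lambda,j}$.* By Plancherel's theorem and Lemma 6, the first two terms have $\ell^2_\lambda L^2_x$ norm $\lesssim\|U\|_{\dot H^2}+m\|U\|_{\dot H^{3/2}}$.

Write the third term in divergence form. Lemma 6 bounds its $L^2$ norm by
$$Cm\lambda\|U-b\|_{\dot H^{1/2}}\lesssim m\sum_{\mu>\lambda/16}(\lambda/\mu)\,\mu^{3/2}\|U_\mu\|_2 .$$

For the fourth term, let $k$ be the convolution kernel of $\Pi$. It satisfies $\int|x'||\nabla k(x')|\,dx'\lesssim1$. Since $b$ is divergence-free,
$$[\Pi,b\cdot\nabla]W'(x)=\sum_{i=1}^3\int\partial_ik(x')\,\big(b^i(x-x')-b^i(x)\big)\,W'(x-x')\,dx'.$$
Use (18) and $\|U_\mu-U_\mu(\cdot+x')\|_2\lesssim|x'|\mu\|U_\mu\|_2$. They bound the $L^2$ norm of the commutator by
$$Cm\sum_{\mu\le\lambda}(\mu/\lambda)^{1/2}\mu^{3/2}\|U_\mu\|_2 .$$

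Young's inequality for sequences and (3) now give
$$\Big(\sum_{\lambda\le1/2,\ j}\|f_{\lambda,j}\|_{L^2L^2}^2\Big)^{1/2}\lesssim N+XN. \tag{20}$$

*The term $Q\cdot\nabla Q$.* Put $r=(ip(D))^{-1}\Pi(Q\cdot\nabla Q)$. Then
$$(\partial_t+ip(D)+b\cdot\nabla)(w+r)=f_{\lambda,j}+\partial_tr+b\cdot\nabla r .$$
By (6) and (3),
$$\lambda^{-1/2}\|r\|_{L^\infty L^2}+\|r\|_{L^4L^2}+\lambda^{1/2}\|r\|_{L^2L^2}\lesssim N^2.$$
Since $\|b\|_\infty\lesssim\lambda^{1/2}$, we get $\|b\cdot\nabla r\|_{L^2L^2}\lesssim\lambda N^2$. Since $Q\cdot\nabla Q=\sum_i\partial_i(Q^iQ)$ and $\partial_tQ=\mathcal QH$, (7) gives $\|\partial_tr\|_{L^2L^2}\lesssim\lambda N^2$. By (12), $\lambda^{1/2}\|r\|_{L^4Y_j}\lesssim\lambda N^2$. Applying Lemma 7 to $w+r$ therefore yields
$$\lambda^{1/2}\|w_{\lambda,j}\|_{L^4Y_j}\lesssim\lambda\|\Delta_\lambda U_0\|_2+K^{1/3}\big(\lambda^{3/2}\|U_\lambda\|_{L^4L^2}+\lambda N^2\big)+\|f_{\lambda,j}\|_{L^2L^2}.$$

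*Conclusion.* For $\lambda\ge1$, (12) directly gives $\lambda^{1/2}\|w_{\lambda,j}\|_{L^4Y_j}\lesssim\lambda^{3/2}\|U_\lambda\|_{L^4L^2}$. We have
$$X^4\le\sum_{\lambda,j}\lambda^2\|w_{\lambda,j}\|_{L^4Y_j}^4,\qquad\sum_\lambda\lambda^6\|U_\lambda\|_{L^4L^2}^4\lesssim\|U\|_{L^4\dot H^{3/2}}^4\lesssim N^4.$$
Together with (20), these bounds give $X\lesssim K^{1/3}N+XN$. As $N$ is small,
$$X\lesssim K^{1/3}N\le N+(N^8\log T)^{1/6}.$$
For small $c_2$, (19) now gives $N\le C_2A$, with $C_2\geq1$ independent of $c_2$. Choose $c_1=(2C_2)^{-8}c_2$. Continuity in $T'$ and the blow-up criterion complete the proof. ∎

**Proof of Theorem B(a).** By (4), there is $t_0\in(0,1)$ with $\|\nabla U(t_0)\|_2\lesssim a$. Apply Proposition 8 from time $t_0$ with $T=\exp(ca^{-8})$, and rescale. ∎

For part (b) we need a decay estimate, which holds without any smallness.

**Lemma 9.** *Let $1/2\le s<5/6$, $M=2+[U_0]_s$ and $\alpha=\frac{5-6s}{5-2s}>0$. For every $T$ with $1\le T<T^*$, there is $t\in[T/2,T]$ such that $\|\nabla U(t)\|_2^2\le C_1M^3T^{-\alpha}$.*

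*Proof.* Define $\mu\le1$ by $M\mu^{5/2-s}=1/T$, and put $V=e^{t(L-\mathcal L)}\mathbf 1_{|D|\le\mu}U_0$. Then $\|V\|_{\dot H^\sigma}\le M\mu^{\sigma-s}$ for $\sigma\ge s$. Hence
$$\|\nabla V\|_\infty\lesssim1/T,\qquad\|V\cdot\nabla V\|_2\le\|V\|_6\|\nabla V\|_3\lesssim M\mu^{-s}/T .$$

The field $R=U-V$ satisfies $\|R(0)\|_2\le M\mu^{-s}$. It belongs to $\dot E^0(0,T)$, because $U\cdot\nabla U\in L^2(0,T;H^{-1})$. It solves
$$\partial_tR-(L-\mathcal L)R=-\mathbb P(U\cdot\nabla R+R\cdot\nabla V+V\cdot\nabla V).$$
Testing against $R$ gives
$$\tfrac12\tfrac d{dt}\|R\|_2^2+\nu_0\|\nabla R\|_2^2\lesssim T^{-1}\big(\|R\|_2^2+M^2\mu^{-2s}\big).$$
So $\|R\|_{\dot E^0(0,T)}\lesssim M\mu^{-s}$. Since $2-2s\ge5/2-3s$,
$$\frac1T\int_0^T\|\nabla U\|_2^2\lesssim\frac{M^2\mu^{-2s}}T+M^2\mu^{2-2s}\lesssim M^3\mu^{5/2-3s}\le M^3T^{-\alpha}.$$
The claim follows. ∎

**Proof of Theorem B(b).** We may assume $a>0$ and $C_1\ge1$. For $k\ge0$ let $T_k=2^k(C_1M^3a^{-2})^{1/\alpha}$. The hypothesis makes both $a$ and $a^8\log T_0$ as small as we wish, provided $c_s$ is small. In particular $T_0\ge2$, and $T^*>T_0$ by part (a).

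Suppose $T^*>T_k$. Lemma 9 gives $t_k\le T_k$ with $\|\nabla U(t_k)\|_2^2\le2^{-k\alpha}a^2$. Hence
$$\|\nabla U(t_k)\|_2^8\log T_{k+1}\le2^{-4k\alpha}a^8\big(\log T_0+k+1\big)\le c_1,$$
uniformly in $k$, if $c_s$ is small. Proposition 8, applied from time $t_k$, gives $T^*>T_{k+1}$. By induction, $T^*=\infty$. ∎

## 7. Proofs of Proposition C and Corollary D

**Proof of Proposition C(a).** Fix a nonzero $\zeta\in C_c^\infty(B(0,1/2))$, and define
$$\hat\phi(\xi)=\varepsilon^{-1/4}\zeta\big(\xi_1-1,\xi_2,\varepsilon^{-1/2}\xi_3\big)\,P_+(\xi)e_4,\qquad U_0=\phi+\bar\phi .$$
On the support of $\hat\phi$,
$$|P_+e_4|^2=\frac{\xi_1^2+\xi_2^2}{2(\xi_1^2+\xi_2^2+F^2\xi_3^2)}\sim1,\qquad|p-1/F|\lesssim\varepsilon .$$
So $\|\phi\|_2\sim1$, $Q_0=0$, and $U_0$ is bounded in every $H^k$. In the variables $(\xi_1,\xi_2,\varepsilon^{-1/2}\xi_3)$, the functions $\varepsilon^{1/4}\hat\phi$ are bounded in $C_c^\infty$. Hence $\|\phi\|_1\lesssim\varepsilon^{-1/4}$.

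The solution is global by Theorem A. Test (PE) against $\phi$, and use
$$\|U(t)\|_2\le\|U_0\|_2,\qquad \|L\phi\|_2+\|\nabla\phi\|_\infty\lesssim1,\qquad\|\mathcal L\phi-iF^{-1}\phi\|_2\lesssim\varepsilon.$$
This gives
$$\Big|\frac d{dt}\Big(e^{it/(F\varepsilon)}\int U\cdot\bar\phi\Big)\Big|\le C .$$
The spectra of $\phi$ and $\bar\phi$ are disjoint, so $\int U_0\cdot\bar\phi=\|\phi\|_2^2$. Thus $|\int U\cdot\bar\phi|\ge c$ on a time interval independent of $\varepsilon$. On that interval $\|U(t)\|_\infty\ge c/\|\phi\|_1\ge c'\varepsilon^{1/4}$.

If $F=1$, then $\mathcal L\phi=i\phi$ exactly. The same argument works with one fixed $\phi$, and gives $\|U(t)\|_\infty\ge c$. ∎

**Proof of Proposition C(b).** Fix a real divergence-free Schwartz field $\varphi$ with spectrum away from $0$, with $\mathcal Q\varphi=0$, and with nonzero fourth component $\varphi^4$. Any one of the data above will do. Then
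$$\Omega(L\varphi)=(\nu-\nu')F\Delta\partial_3\varphi^4\ne0 .$$
So $\mathcal Qe^{t(L-\mathcal L)}\varphi$ has nonzero derivative at $t=0$, and it is nonzero at some $t_1\le1$.

Solve (PE) with Rossby number $1$ and datum $\eta\varphi$, where $\eta$ is small. By Theorem A,
$$\|U(t_1)-\eta e^{t_1(L-\mathcal L)}\varphi\|_2\le\|U\cdot\nabla U\|_{L^1(0,1;L^2)}\lesssim\eta^2.$$
Hence $\|Q(t_1)\|_2\ge c\eta$. Now take $\eta=\varepsilon^{1/4}$ and undo the scaling. The data become $\varepsilon^{-1/4}\varphi(x/\sqrt\varepsilon)$, which are bounded in $H^1$, and $\|Q(\varepsilon t_1)\|_2\ge c\varepsilon^{1/2}$. ∎

**Proof of Corollary D.** Theorem A(b) applies for small $\varepsilon$, so $T^*=\infty$ and $\|U\|_{\dot E^1}\le C$. After rescaling, Lemma 2 reads
$$\|Q-\tilde Q\|_{\dot E^0}\le C\big(\|Q_0-\tilde Q_0\|_2+\varepsilon^{1/2}\|U\|_{\dot E^1}\big).$$
Since $\|Q_0-\tilde Q_0\|_2\lesssim\varepsilon^\beta\|\nabla\tilde Q_0\|_2$, the first claim follows.

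Let $F\ne1$. Theorem A(b), (3) and (5) give $\|U\|_{L^2L^\infty}\le C$. So $d_\lambda\le C$ by (14). By (13) and Bernstein's inequality,
$$\int_0^t\|\nabla U\|_\infty\le C\sum_\lambda\min\big(t\lambda^{3/2},\lambda^{-1/2}\big)\le Ct^{1/4}.$$

Finally, suppose $U_0\in\dot H^5$. We use the tame estimate $\|U\otimes U\|_{\dot H^n}\lesssim\|U\|_\infty\|U\|_{\dot H^n}$. With $n=5$, the energy estimate and Gronwall's lemma give $\|U\|_{\dot E^5}\le C\|U_0\|_{\dot H^5}$. With $n=6$, we then get $\|U\cdot\nabla U\|_{L^1\dot H^5}\le C\|U_0\|_{\dot H^5}$. Thus $d_\lambda\le C\min(1,\lambda^{-4}\|U_0\|_{\dot H^5})$. For $0\le k\le3$, (13) gives
$$\|\nabla^kW\|_{L^4L^\infty}\lesssim\varepsilon^{1/4}\sum_\lambda\lambda^{k+1/2}d_\lambda\le C\varepsilon^{1/4}\big(1+\|U_0\|_{\dot H^5}\big).$$
This completes the proof. ∎
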